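\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\E{\mathbb{E}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sgn}{sgn}

\title[Wyner's energy problem for narrow-band filters]{Extremizers of Wyner's energy problem\\ for narrow-band filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the inequality
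$$\sum_{k=n}^{m}|\widehat f(k)|^2\le \Big(\frac{L}{2\pi}\Big)^2$$
for functions on the circle with values in a planar convex set of perimeter $L$. We prove it for $1\le n\le m\le 4n/3$ and find all cases of equality. As a consequence, we solve the long-pulse form of a problem of Wyner for every filter whose pass band has edge ratio at most $4/3$: a signal bounded by $1$ has power at most $8/\pi^2$ in such a band, and square waves are optimal. The inequality fails when the ratio is $7/3$.
\end{abstract}
\maketitle

\section{Introduction and main results}

In 1987, Wyner \cite{Wyner} asked how much energy a pulse of limited amplitude and duration can send through a given linear filter. Let $H\in L^\infty(\R)$ be the frequency response of a real filter, so that $H(-\xi)=\overline{H(\xi)}$. The quantity to be found is
\begin{equation}\label{eq:wyner}
E_H(T):=\sup_x\int_\R |H(\xi)|^2|\widehat x(\xi)|^2\,d\xi ,
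\end{equation}
where $x$ runs over the measurable functions $x:\R\to[-1,1]$ that vanish outside $[0,T]$. Plancherel's theorem gives $E_H(T)\le \norm{H}_\infty^2T$. For a band-pass filter the natural competitor is the square wave $\sgn\cos 2\pi\xi_0t$, whose fundamental carries the fraction $8/\pi^2$ of its power. The question is whether some other signal, for instance a modulated square wave, does better by placing sidebands and overtones in the pass band.

This problem has been approached from several directions.

First, Honig and Steiglitz \cite{HS} derived a fixed-point equation for the maximizers in \eqref{eq:wyner} and used it to compute local maxima for ideal low-pass and two-pole filters.

Second, the same constraint defines the peak-limited Gaussian channel of Ozarow, Wyner and Ziv \cite{OWZ}. Shamai and Bar-David \cite{SBD} proved that its capacity, for ideal low-pass and band-pass filters, is strictly smaller than under an average power constraint.

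Finally, a periodic version arises in diffractive optics, where $|\widehat f(k)|^2$ is the efficiency of a grating $f$ in the $k$th order. The classical staircase grating with $J$ phase levels has first-order efficiency $\big(\frac J\pi\sin\frac\pi J\big)^2$, see \cite{Swanson}. For several orders, Wyrowski \cite{Wyrowski} gave an upper bound that depends on the prescribed diffraction pattern.

To our knowledge, the limit of $E_H(T)/T$ had not been determined for any ideal band-pass filter of positive width. It is not hard to see that it tends to $8/\pi^2$ as the band shrinks to a point. An exact result is more delicate, because all square waves with a sufficiently slow frequency modulation inside the band are nearly optimal, so no error term can be afforded.

In this paper we do three things. We prove a sharp inequality for blocks of Fourier coefficients of functions with values in an arbitrary planar convex set, and describe its extremizers. We deduce that the limit above is exactly $8/\pi^2$ for all bands of edge ratio at most $4/3$. We also show that square waves can be beaten before their third harmonic enters the band.

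\vspace{0.4cm}
{\it Notation and definitions.}

Let $\T$ be the unit circle and $\lambda$ its normalized arc length measure. For $f\in L^1(\T)$ and $x\in L^1(\R)$ we put
$$\widehat f(k)=\int_\T f(w)\,\overline w^{\,k}\,d\lambda(w),\qquad \widehat x(\xi)=\int_\R x(t)e^{-2\pi it\xi}\,dt.$$

Throughout, $\Gamma\subset\C$ is a compact convex set with more than one point, and $L$ is its perimeter. The perimeter of a segment is twice its length. The support function of $\Gamma$ and its Fourier coefficients are
$$h(\zeta):=\max_{p\in\Gamma}\Re(\overline p\,\zeta)\quad(\zeta\in\C),\qquad h_k:=\int_\T h(\zeta)\,\overline\zeta^{\,k}\,d\lambda(\zeta).$$
By Cauchy's formula,
$$h_0=\ell:=\frac{L}{2\pi}.$$
For all but countably many $\zeta\in\T$, the maximum defining $h(\zeta)$ is attained at a single point, which we call $p(\zeta)$. It is an extreme point of $\Gamma$. For $\Gamma=[-1,1]$ we have $h(\zeta)=|\Re\zeta|$, $\ell=2/\pi$ and $p(\zeta)=\sgn\Re\zeta$.

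\begin{definition}
An integer $J\ge2$ is admissible for $\Gamma$ if $h_k=0$ for $2\le k<J$.
\end{definition}

Thus $J=2$ is admissible for every $\Gamma$. If $\Gamma$ is invariant under a rotation through $2\pi/J$, then $J$ is admissible.

\vspace{0.4cm}
{\it Main results.}

For a single coefficient, the bound $|\widehat f(k)|\le\ell$, $k\neq0$, follows at once from Cauchy's formula. Our first result says that a whole block of coefficients, of arbitrarily large length, obeys the same bound.

\begin{theorem}\label{th:main}
Let $J$ be admissible for $\Gamma$, and let $n,m$ be integers with
$$1\le n\le m\le\Big(1+\frac J6\Big)n.$$
Then every measurable $f:\T\to\Gamma$ satisfies
\begin{equation}\label{eq:main}
\sum_{k=n}^m|\widehat f(k)|^2\le\Big(\frac L{2\pi}\Big)^2 .
\end{equation}
Equality holds if and only if $f(w)=p(\zeta w^k)$ almost everywhere, for some $\zeta\in\T$ and some integer $k\in[n,m]$.
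\end{theorem}

In particular, for real $f$ with $|f|\le1$,
\begin{equation}\label{eq:real}
\sum_{n\le|k|\le m}|\widehat f(k)|^2\le\frac8{\pi^2},\qquad 1\le n\le m\le\frac{4n}3,
\end{equation}
and the only extremizers are square waves.

Our second result concerns Wyner's problem. Nothing is assumed about the shape of the filter inside its pass band.

\begin{theorem}\label{th:wyner}
Let $0<\xi_1<\xi_2\le\frac43\xi_1$, and suppose that $H$ vanishes outside $\{\xi_1\le|\xi|\le\xi_2\}$. Then
$$E_H(T)\le\frac8{\pi^2}\norm{H}_\infty^2\,T\quad\mbox{ for all }T>0,$$
and
$$\lim_{T\to\infty}\frac{E_H(T)}T=\frac8{\pi^2}\norm{H}_\infty^2 .$$
\end{theorem}

Theorem \ref{th:main} also restricts the spectra of bounded random signals.

\begin{corollary}\label{cor:process}
Let $J$ be admissible for $\Gamma$. Let $(X_t)_{t\in\R}$ be a measurable process with values in $\Gamma$ such that
$$\E\big[X_{t+\tau}\overline{X_t}\,\big]=\int_\R e^{2\pi i\tau\xi}\,d\sigma(\xi),\qquad t,\tau\in\R,$$
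for a finite non-negative measure $\sigma$. If $0<\xi_1\le\xi_2\le(1+\frac J6)\xi_1$, then
$$\sigma([\xi_1,\xi_2])\le\Big(\frac L{2\pi}\Big)^2,$$
and this bound is attained.
\end{corollary}

Our last result shows that the bands cannot be made much wider.

\begin{theorem}\label{th:wide}
We have the following.
\begin{enumerate}
\item There is $f:\T\to\{-1,1\}$ with
$$\sum_{3\le|k|\le7}|\widehat f(k)|^2>\frac8{\pi^2}.$$
If $H$ is the indicator function of $\{\xi_1\le|\xi|\le\xi_2\}$ and $\xi_2>\frac73\xi_1>0$, then $\liminf_{T\to\infty}E_H(T)/T>8/\pi^2$.
\item If $J\ge2$ and $h_J\ne0$, then \eqref{eq:main} fails for $m=(1+J)n$.
\end{enumerate}
\end{theorem}

\begin{remark}
Some comments on the scope of these results are in order.
\begin{enumerate}[label=(\roman*)]
\item A square wave has power at most $8/\pi^2$ in any band of ratio less than $3$. Hence, for ratios between $7/3$ and $3$, square waves are not optimal.
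\item We do not determine the largest ratio $m/n$ up to which \eqref{eq:real} holds. We only show that it lies between $4/3$ and $7/3$. In particular, the case of an octave remains open, and so does the exact value of $E_H(T)$ for fixed $T$.
\item Every $\Gamma$ other than a disc has a largest admissible $J$. For this $J$, Theorems \ref{th:main} and \ref{th:wide} determine the critical relative bandwidth $(m-n)/n$ within a factor of $6$. For a disc, \eqref{eq:main} holds for all $m$ by Parseval's identity.
\end{enumerate}
\end{remark}

\vspace{0.4cm}
{\it Structure of the paper.}
Theorem \ref{th:main} is proved in Section \ref{sec:main}. We pass to a dual inequality for polynomials, and prove it with a majorant of $h$ that is convex in one variable and harmonic in the other. The key estimate is Lemma \ref{lemma:mean}.

In Section \ref{sec:line} we move from the circle to the line and obtain Theorem \ref{th:wyner} and Corollary \ref{cor:process}. The examples of Theorem \ref{th:wide} are constructed in Section \ref{sec:wide}.

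Section \ref{sec:further} gives two more consequences: a sharp comparison of $L^1$ and $L^2$ norms, and a version of Theorem \ref{th:main} in several variables. An elementary inequality used in Section \ref{sec:main} is left to the Appendix.

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

The passage from $f$ to the support function is the usual duality for problems of this kind, cf.\ \cite{HS,Wyrowski}. It reduces the theorem to the following statement. We allow the constant $0.168$ in place of $1/6$, since this margin will be needed for Corollary \ref{cor:process}.

\begin{proposition}\label{prop:dual}
Let $J$ be admissible for $\Gamma$, let $n\ge1$ and $0\le N\le0.168\,Jn$. If $z(w)=\sum_{k=n}^{n+N}z_kw^k$ and $\norm{z}_2=1$, then
\begin{equation}\label{eq:dual}
\int_\T h(z)\,d\lambda\le\ell\Big(1-\frac1{500}\int_\T(|z|-1)^2\,d\lambda\Big).
\end{equation}
\end{proposition}

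A translation of $\Gamma$ adds a real linear function to $h$. This changes only the coefficients $h_{\pm1}$, and it does not affect \eqref{eq:dual}, because $z$ has mean zero. We may therefore assume that
\begin{equation}\label{eq:vanish}
h_k=0,\qquad 1\le|k|<J.
\end{equation}

Since $h$ is sublinear, $h(e^{i(\theta+\varepsilon)})+h(e^{i(\theta-\varepsilon)})\ge2\cos\varepsilon\; h(e^{i\theta})$ for small $\varepsilon$. Letting $\varepsilon\to0$, we recover the standard fact that $(1+\partial_\theta^2)h(e^{i\theta})$ is a non-negative distribution. In other words, there is a non-negative measure $S$ on $\R/2\pi\Z$ with
\begin{equation}\label{eq:S}
\int e^{-ik\varphi}\,dS(\varphi)=(1-k^2)h_k,\qquad k\in\Z.
\end{equation}
The mass of $S$ is $\ell$, and its coefficients of order $\pm1$ vanish. It also follows that $\sum|h_k|<\infty$.

For $|s|<1$ let $\omega_s$ be the harmonic measure of the unit disc at $s$, and for $|s|=1$ let $\omega_s$ be the unit mass at $s$. Define
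$$U(a,s):=\int_\T h(a\zeta)\,d\omega_s(\zeta),\qquad a\in\C,\ |s|\le1 .$$
The function $U$ is continuous, and it is convex in $a$. Moreover, $U(0,s)=0$ and, by \eqref{eq:vanish},
\begin{equation}\label{eq:series}
U(a,s)=|a|\Big(\ell+2\Re\sum_{k\ge J}h_k\Big(\frac a{|a|}\Big)^ks^k\Big),\qquad a\ne0.
\end{equation}

The next lemma is a localized form of the averaging argument behind the subordination inequalities of Littlewood and Rogosinski \cite{Rogosinski}.

\begin{lemma}\label{lemma:mean}
Put $M=Jn$. Let $s$ be holomorphic near the closed unit disc, with $|s|\le1$ on $\T$ and a zero of order at least $n$ at the origin. Let $a(w)=\sum_{0\le k<M}a_kw^k$, and set
\begin{equation}\label{eq:c}
c(w):=\sum_{0\le k<M}\frac{a_k}{1-k/M}\,w^k .
\end{equation}
Then
$$\int_\T U(a(w),s(w))\,d\lambda(w)\le\ell\norm{c}_1 .$$
\end{lemma}

\begin{proof}
Let $K(w)=\sum_{|k|<M}(1-|k|/M)w^k$ be the Fej\'er kernel. It is a probability density, and
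$$a(w)=\int_\T K(w\overline u)\,c(u)\,d\lambda(u).$$
By convexity of $U$ in its first variable,
\begin{equation}\label{eq:jensen}
U(a(w),s(w))\le\int_\T K(w\overline u)\,U(c(u),s(w))\,d\lambda(u).
\end{equation}
For $k\ge J$, all frequencies of $s^k$ are at least $M$, so that
$$\int_\T K(w\overline u)\,s(w)^k\,d\lambda(w)=0,\qquad u\in\T.$$
Together with \eqref{eq:series}, this gives
$$\int_\T K(w\overline u)\,U(c(u),s(w))\,d\lambda(w)=\ell\,|c(u)|.$$
It remains to integrate \eqref{eq:jensen} in $w$.
\end{proof}

With $s=w^n$ and $a=w^{-n}z$, the lemma yields $\int h(z)\,d\lambda\le\ell/(1-N/M)$, which is sharp only in the limit $N/M\to0$. To remove the error we shall use a different factorization $z=as$, in which $a$ is constant whenever $|z|$ is. The loss in passing from $a$ to $c$ is then quadratic in $|z|-1$, and it is paid for by the gap between $U(a,s)$ and $h(as)$. The following two lemmas estimate this gap and this loss.

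\begin{lemma}\label{lemma:gap}
Let $\gamma=\frac\pi2-1$. For $a\in\C$ and $|s|=\rho\le1$,
$$U(a,s)-h(as)\ge\frac{\gamma\ell}2\,|a|\,(1-\rho)(3-\rho).$$
\end{lemma}

\begin{proof}
By homogeneity, rotation of $s$ and continuity, we may take $a=1$ and $s=\rho e^{i\theta}$ with $0<\rho<1$. Then
$$U(1,s)-h(s)=\sum_{k\in\Z}h_k\big(\rho^{|k|}-\rho\big)e^{ik\theta}.$$
For $|k|\ne1$, direct integration gives
$$\frac{\rho^{|k|}-\rho}{1-k^2}=\rho\int_\rho^1\int_0^1(uv)^{|k|}\,dv\,\frac{du}{u^2}.$$
Let
$$P_\tau(\theta)=\sum_{k\in\Z}\tau^{|k|}e^{ik\theta}=\frac{1-\tau^2}{1-2\tau\cos\theta+\tau^2}$$
be the Poisson kernel. Using \eqref{eq:S}, we obtain
\begin{equation}\label{eq:poisson}
U(1,s)-h(s)=\rho\int_\rho^1\int_0^1\int P_{uv}(\theta-\varphi)\,dS(\varphi)\,dv\,\frac{du}{u^2}.
\end{equation}
The terms $k=\pm1$ vanish on both sides. The interchange of sum and integrals is allowed, since the $k$th double integral is $O(k^{-2})$.

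The kernel $P_\tau(\theta)$ is a convex function of $\cos\theta$, and $\int\cos(\theta-\varphi)\,dS(\varphi)=0$. Hence, by Jensen's inequality,
$$\int P_\tau(\theta-\varphi)\,dS(\varphi)\ge\ell\,\frac{1-\tau^2}{1+\tau^2}.$$
Next, the function
$$g(y):=\int_0^1\frac{1-yv^2}{1+yv^2}\,dv$$
is convex on $[0,1]$, with $g(1)=\gamma$ and
$$g'(1)=-\int_0^1\frac{2v^2}{(1+v^2)^2}\,dv=-\frac\gamma2 .$$
Therefore $g(u^2)\ge\frac\gamma2(3-u^2)$, and \eqref{eq:poisson} is at least
$$\frac{\gamma\ell}2\,\rho\int_\rho^1\Big(\frac3{u^2}-1\Big)du=\frac{\gamma\ell}2(1-\rho)(3-\rho).\qedhere$$
\end{proof}

\begin{lemma}\label{lemma:loss}
Let $q(w)=\sum_{k=0}^Nq_kw^k$ with $2N<M$. If $a=q^2$ and $c$ is given by \eqref{eq:c}, then
$$\norm{c}_1\le\norm{q}_2^2+\kappa\big(\norm{q}_2^2-|q_0|^2\big),\qquad\kappa:=\frac{2N}{M-2N}.$$
\end{lemma}

\begin{proof}
Since $(1-k/M)^{-1}=\int_0^\infty e^{-t}e^{kt/M}\,dt$ for $k<M$, we have
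$$c(w)=\int_0^\infty e^{-t}\,q\big(e^{t/M}w\big)^2\,dt.$$
Thus, by Parseval's identity,
$$\norm{c}_1\le\int_0^\infty e^{-t}\sum_{k=0}^N|q_k|^2e^{2kt/M}\,dt=\sum_{k=0}^N\frac{|q_k|^2}{1-2k/M}.$$
The weight of $|q_k|^2$ equals $1$ for $k=0$ and is at most $1+\kappa$ for $1\le k\le N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dual}]
Put $M=Jn$, $R=|z|$ and $F=1+R^2$. Since $N\le0.168M$, we have $2N<M$ and
\begin{equation}\label{eq:kappa}
2\kappa\le\frac{0.672}{0.664}<1.0121 .
\end{equation}

\textbf{Step 1.} We factor $z$. The function $F$ is a strictly positive trigonometric polynomial of degree at most $N$. By the Fej\'er--Riesz theorem, $F=|q|^2$ on $\T$ for a polynomial $q$ of degree at most $N$ with no zeros in the closed unit disc. Since $\log|q|$ is harmonic there,
\begin{equation}\label{eq:q}
\norm{q}_2^2=2,\qquad|q_0|^2=\exp\int_\T\log F\,d\lambda .
\end{equation}
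Define
$$a:=\frac{q^2}2,\qquad s:=\frac{2z}{q^2}.$$
Then $z=as$, and on $\T$ we have
\begin{equation}\label{eq:moduli}
|a|=\frac F2,\qquad1-|s|=\frac{(R-1)^2}F\ge0 .
\end{equation}
Hence $a$ and $s$ satisfy the hypotheses of Lemma \ref{lemma:mean}.

\vspace{2mm}
\textbf{Step 2.} We bound the mean of $U(a,s)$. By Lemmas \ref{lemma:mean} and \ref{lemma:loss},
$$\int_\T U(a,s)\,d\lambda\le\ell\Big(1+\frac\kappa2\big(2-|q_0|^2\big)\Big).$$
From \eqref{eq:q}, the inequality $e^y\ge1+y$ and $\int_\T R^2\,d\lambda=1$, we get
$$2-|q_0|^2=2-2\exp\int_\T\log\frac F2\,d\lambda\le-2\int_\T\log\frac F2\,d\lambda=\int_\T\Phi(R)\,d\lambda,$$
where
\begin{equation}\label{eq:Phi}
\Phi(R):=R^2-1-2\log\frac{1+R^2}2 .
\end{equation}

\vspace{2mm}
\textbf{Step 3.} We return to $h(z)$. Lemma \ref{lemma:gap} and \eqref{eq:moduli} show that
$$h(z)\le U(a,s)-\frac{\gamma\ell}4\Psi(R)\quad\mbox{ on }\T,$$
where
\begin{equation}\label{eq:Psi}
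\Psi(R):=2(R-1)^2+\frac{(R-1)^4}{1+R^2}.
\end{equation}
Combining this with Step 2, we arrive at
$$\int_\T h(z)\,d\lambda\le\ell\Big(1-\frac14\int_\T\big(\gamma\Psi(R)-2\kappa\Phi(R)\big)\,d\lambda\Big).$$
Lemma \ref{lemma:elementary} states that $1.02\,\Phi\le\gamma\Psi$. In view of \eqref{eq:kappa} and $\gamma>0.57$,
$$\gamma\Psi-2\kappa\Phi\ge\Big(1-\frac{2\kappa}{1.02}\Big)\gamma\Psi\ge0.0075\cdot1.14\,(R-1)^2\ge\frac4{500}(R-1)^2 .$$
This proves \eqref{eq:dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We only assume that $1\le n\le m\le(1+0.168J)n$. Let $A^2$ be the left-hand side of \eqref{eq:main}, with $A\ge0$. We may suppose that $A>0$. Put
$$z(w)=\frac1A\sum_{k=n}^m\widehat f(k)w^k.$$
Since $f$ takes values in $\Gamma$, Proposition \ref{prop:dual} gives
$$A=\int_\T\Re(\overline f\,z)\,d\lambda\le\int_\T h(z)\,d\lambda\le\ell .$$

Suppose that $A=\ell$. Then \eqref{eq:dual} forces $|z|=1$ on $\T$. A polynomial of constant modulus on $\T$ is a monomial, so $z=\zeta w^k$ with $\zeta\in\T$ and $n\le k\le m$. Moreover, $\Re(\overline f\,z)=h(z)$ almost everywhere, that is, $f(w)=p(\zeta w^k)$. Conversely, for such an $f$,
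$$|\widehat f(k)|\ge\int_\T\Re\big(\overline{f(w)}\,\zeta w^k\big)\,d\lambda(w)=\int_\T h(\zeta w^k)\,d\lambda(w)=\ell,$$
and \eqref{eq:main} is an equality.
\end{proof}

\section{Proofs of Theorem \ref{th:wyner} and Corollary \ref{cor:process}}\label{sec:line}

Our lower bounds come from truncated periodic signals, for which we record a routine computation.

\begin{lemma}\label{lemma:truncation}
Let $f\in L^\infty(\T)$, $\xi_0>0$ and $x_T(t)=f(e^{2\pi i\xi_0t})\mathbf 1_{[0,T]}(t)$. Let $G\in L^\infty(\R)$ have compact support, and suppose that each $k\xi_0$, $k\in\Z$, is a Lebesgue point of $G$. Then
$$\lim_{T\to\infty}\frac1T\int_\R G(\xi)|\widehat{x_T}(\xi)|^2\,d\xi=\sum_{k\in\Z}|\widehat f(k)|^2G(k\xi_0).$$
\end{lemma}

\begin{proof}
Let $D_T$ be the Fourier transform of $\mathbf 1_{[0,T]}$. Then $|D_T(\xi)|\le(\pi|\xi|)^{-1}$ and
$$\widehat{x_T}(\xi)=\sum_{j\in\Z}\widehat f(j)D_T(\xi-j\xi_0).$$
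On the interval $I_k=\{|\xi-k\xi_0|\le\xi_0/2\}$, the Cauchy--Schwarz inequality bounds the sum of the terms with $j\ne k$ by a constant independent of $T$. As $\norm{D_T}_2^2=T$, it follows that
$$\frac1T\int_{I_k}G\,|\widehat{x_T}|^2\,d\xi=|\widehat f(k)|^2\int_{I_k}G(\xi)\frac{|D_T(\xi-k\xi_0)|^2}T\,d\xi+O(T^{-1/2}).$$
The function $|D_T|^2/T$ is the Fej\'er kernel on $\R$. By Lebesgue's theorem on Fej\'er means, the last integral tends to $G(k\xi_0)$. Only finitely many $I_k$ meet the support of $G$, so we can sum over $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:wyner}]
First, let $x$ be a competitor in \eqref{eq:wyner}. For a large integer $B$ and independent uniform signs $\varepsilon_0,\dots,\varepsilon_{B-1}$, define $f:\T\to[-1,1]$ by
$$f\big(e^{2\pi it/(BT)}\big)=\sum_{j=0}^{B-1}\varepsilon_j\,x(t-jT),\qquad0\le t<BT.$$
Then
$$\widehat f(k)=\frac1{BT}\,\widehat x\Big(\frac k{BT}\Big)\sum_{j=0}^{B-1}\varepsilon_je^{-2\pi ijk/B},\qquad\E|\widehat f(k)|^2=\frac1{BT^2}\Big|\widehat x\Big(\frac k{BT}\Big)\Big|^2 .$$
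We apply \eqref{eq:real} with $n=\lceil BT\xi_1\rceil$ and $m=\lfloor BT\xi_2\rfloor$, and take expectations:
$$\frac1{BT}\sum_{n\le|k|\le m}\Big|\widehat x\Big(\frac k{BT}\Big)\Big|^2\le\frac8{\pi^2}\,T.$$
The left-hand side is a Riemann sum of a continuous function. Letting $B\to\infty$, we obtain
$$\int_{\xi_1\le|\xi|\le\xi_2}|\widehat x(\xi)|^2\,d\xi\le\frac8{\pi^2}\,T,$$
which implies the upper bound for $E_H(T)$.

Second, take $f(w)=\sgn\Re w$, so that $\widehat f(\pm1)=2/\pi$. Lemma \ref{lemma:truncation} applies to $G=|H|^2$ for almost every $\xi_0>0$, and gives
$$\liminf_{T\to\infty}\frac{E_H(T)}T\ge\frac8{\pi^2}|H(\xi_0)|^2 .$$
Taking the essential supremum over $\xi_0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:process}]
Choose $0<\eta_1<\xi_1$ and $\eta_2>\xi_2$ with $\eta_2\le(1+0.168J)\eta_1$. For large $T$, put $n=\lceil T\eta_1\rceil$, $m=\lfloor T\eta_2\rfloor$, and
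$$f(e^{2\pi it/T})=X_t,\qquad0\le t<T.$$
Theorem \ref{th:main} was proved in this slightly larger range of $m$. Applying it to each sample path and taking expectations, we find that
$$\int_\R\sum_{k=n}^m\Big(\frac{\sin\pi(T\xi-k)}{\pi(T\xi-k)}\Big)^2d\sigma(\xi)=\sum_{k=n}^m\E|\widehat f(k)|^2\le\ell^2 .$$
If the sum under the integral is extended over all $k\in\Z$, it equals $1$. For $\xi\in[\xi_1,\xi_2]$, the omitted terms contribute $O(1/T)$. Hence $\sigma([\xi_1,\xi_2])\le\ell^2$ by Fatou's lemma.

For equality, take $X_t=p(\zeta e^{2\pi i\xi_1t})$ with $\zeta$ uniformly distributed on $\T$. Then $\sigma(\{\xi_1\})=|\widehat p(1)|^2=\ell^2$.
\end{proof}

\section{Proof of Theorem \ref{th:wide}}\label{sec:wide}

\begin{proof}[Proof of item (1)]
We move four of the six jumps of $\sgn\cos3\theta$. For small $\delta>0$, let $\tau=\frac\pi6-\delta$. Let $\theta\mapsto f(e^{i\theta})$ be the even function that changes sign under $\theta\mapsto\pi-\theta$, equals $1$ on $(0,\tau)$, and equals $-1$ on $(\tau,\frac\pi2)$. Its coefficients of even order vanish, while
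$$\widehat f(k)=\frac2{\pi k}\Big(2\sin k\tau-\sin\frac{k\pi}2\Big),\qquad k\mbox{ odd}.$$
In particular,
\begin{align*}
\frac\pi2\widehat f(3)&=\frac{1+2\cos3\delta}3=1-3\delta^2+O(\delta^4),\\
\frac\pi2\widehat f(5)&=\frac{\sqrt3\sin5\delta+\cos5\delta-1}5=\sqrt3\,\delta-\frac52\delta^2+O(\delta^3),\\
\frac\pi2\widehat f(7)&=\frac{\sqrt3\sin7\delta-\cos7\delta+1}7=\sqrt3\,\delta+\frac72\delta^2+O(\delta^3).
\end{align*}
When we add the squares, the terms of order $\delta^2$ cancel, and
$$\sum_{3\le|k|\le7}|\widehat f(k)|^2=\frac8{\pi^2}\Big(1+2\sqrt3\,\delta^3+O(\delta^4)\Big).$$
This exceeds $8/\pi^2$ once $\delta$ is small enough.

If $\xi_2>\frac73\xi_1$, choose $\xi_0$ such that $\xi_1<3\xi_0$, $7\xi_0<\xi_2$, and no multiple of $\xi_0$ is an edge of the band. The assertion about $E_H(T)$ then follows from Lemma \ref{lemma:truncation}.
\end{proof}

\begin{proof}[Proof of item (2)]
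The function $v(\theta)=h(e^{i\theta})$ is Lipschitz. For almost every $\theta_0$, the non-negative function
$$v(\theta)-\Re\big(\overline{p(e^{i\theta_0})}\,e^{i\theta}\big)$$
vanishes and is differentiable at $\theta_0$, so its derivative there is zero. This means that
$$p(e^{i\theta})=e^{i\theta}\big(v(\theta)+iv'(\theta)\big)\quad\mbox{almost everywhere},$$
and hence $\widehat p(k+1)=(1-k)h_k$. Thus $f(w)=p(w^n)$ satisfies $\widehat f(n)=\ell$ and $\widehat f((1+J)n)=(1-J)h_J\ne0$.
\end{proof}

\section{Further results}\label{sec:further}

We give two more consequences of Section \ref{sec:main}.

First, a real polynomial with a narrow spectrum cannot be flatter than a single cosine, in the following sense.

\begin{proposition}
Let $y\ne0$ be a real trigonometric polynomial whose frequencies satisfy $n\le|k|\le4n/3$, where $n\ge1$. Then
$$\norm{y}_1\le\frac{2\sqrt2}\pi\norm{y}_2,$$
with equality if and only if $y(e^{i\theta})=A\cos(k\theta+\alpha)$.
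\end{proposition}

\begin{proof}
Write $y=\Re z$, where $z$ has only positive frequencies. Then $\norm{z}_2=\sqrt2\norm{y}_2$. Apply Proposition \ref{prop:dual} to $z/\norm{z}_2$, with $\Gamma=[-1,1]$ and $J=2$. Equality forces $|z|$ to be constant, so that $z$ is a monomial, and for monomials equality does hold.
\end{proof}

Second, Theorem \ref{th:main} extends to several variables, with no restriction on the transverse frequencies.

\begin{proposition}
Let $\Gamma$, $J$, $n$ and $m$ be as in Theorem \ref{th:main}. Every measurable $f:\T^d\to\Gamma$ satisfies
$$\sum_{k\in\Z^d:\ n\le k_1\le m}|\widehat f(k)|^2\le\Big(\frac L{2\pi}\Big)^2,$$
and the bound is attained.
\end{proposition}

\begin{proof}
Apply \eqref{eq:main} in the first variable, integrate over the others, and use Parseval's identity. Equality holds for $f(w)=p(w_1^n)$.
\end{proof}

For example, let $\Gamma$ be the convex hull of the $J$th roots of unity, so that $L=2J\sin\frac\pi J$. A periodic pattern with these $J$ phase levels has total efficiency at most $\big(\frac J\pi\sin\frac\pi J\big)^2$ in any set of orders contained in the strip $n\le k_1\le(1+\frac J6)n$. This is the efficiency that the staircase grating achieves in a single order.

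We finally note that the difficulty in \eqref{eq:real} comes from the frequencies below the band. If $f$ is real, $|f|\le1$ and $\widehat f(k)=0$ for $|k|<n$, the classical subordination argument \cite{Rogosinski} applies. Indeed, then
$$2\sum_{k\ge n}\widehat f(k)w^k=\frac4\pi\arctan s(w),$$
where $s$ maps the disc into itself and vanishes to order at least $n$. Hence $\frac\pi2\widehat f(k)$ is the $k$th Taylor coefficient of $s$ for $n\le k<3n$, and the inequality in \eqref{eq:real} holds for all $m<3n$. The example in Section \ref{sec:wide} escapes this argument because it has $\widehat f(1)\ne0$.

\section{Appendix: an elementary inequality}

Recall that $\gamma=\frac\pi2-1>0.57$, and that $\Phi$ and $\Psi$ are defined in \eqref{eq:Phi} and \eqref{eq:Psi}.

\begin{lemma}\label{lemma:elementary}
For all $R\ge0$, we have $1.02\,\Phi(R)\le\gamma\Psi(R)$.
\end{lemma}

\begin{proof}
Put $F=1+R^2$ and $D=\gamma\Psi-1.02\,\Phi$. Since $D(1)=0$, it is enough to show that $D'(R)/(R-1)>0$ for $R\ne1$. We compute
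$$\frac{\Phi'(R)}{R-1}=\frac{2R(R+1)}F$$
and, using $R(R-1)\le F$,
$$\frac{\Psi'(R)}{R-1}=4+\frac{(R-1)^2}F\Big(4-\frac{2R(R-1)}F\Big)\ge4+\frac{2(R-1)^2}F=\frac{2(3R^2-2R+3)}F .$$
Therefore,
\begin{align*}
\frac F2\cdot\frac{D'(R)}{R-1}&\ge0.57(3R^2-2R+3)-1.02(R^2+R)\\
&=0.69R^2-2.16R+1.71 .
\end{align*}
The last polynomial is positive, since its discriminant is $4.6656-4.7196<0$.
\end{proof}

\end{document}
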